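# Artin groups in finite Hecke algebras: a short proof without the classification of finite simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esterle determined the images of the Artin groups of types B and D in their semisimple Iwahori–Hecke algebras over finite fields. We give a short proof that treats types A, B and D, and all configurations of the parameters, in one induction. It uses neither the classification of finite simple groups nor tables of maximal subgroups. It also corrects the statement in three places.

## 1. The theorem

### Notation

Let $\mathbb F=\overline{\mathbb F}_p$ and $\alpha,\beta\in\mathbb F^\times$. Throughout, the order of $\alpha$ is greater than $n$ and is not $1,2,3,4,5,6,8$ or $10$. Let $\mathcal A=\mathcal A_n$ be one of the following Artin groups, and let $\mathcal A'$ be its derived subgroup.

- **Type A.** The braid group, generated by $S_1,\dots,S_{n-1}$.
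- **Type B.** The generators are $T,S_1,\dots,S_{n-1}$. We assume $\beta\ne1$, and $\beta\ne-\alpha^i$ for $|i|<n$.
- **Type D** ($n\ge3$). The generators are $S_0,\dots,S_{n-1}$. We assume that $p\neq2$ and that $\alpha$ has order greater than $2n$.

The Hecke algebra $\mathcal H$ is the quotient of $\mathbb F\mathcal A$ by the relations $(S_i-\alpha)(S_i+1)=0$ and $(T-\beta)(T+1)=0$. The type D algebra embeds in the type B algebra with $\beta=1$, by $S_0=TS_1T$.

**Shapes.** A *pure shape* is a partition of $n$. A *mixed shape* is an ordered pair of nonempty partitions of total size $n$. Let $\tau$ transpose each component of a shape, and let $\sigma$ swap the components of a mixed shape. Each shape $\lambda$ labels a module $V_\lambda$.

Pure shapes label the irreducible modules of type A. These extend to type D by $S_0\mapsto S_1$. They extend to type B in two ways, with $T$ scalar. We identify these two extensions, since they agree on $\mathcal A'$.

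Mixed shapes label the remaining irreducible modules of types B and D. In type D we have $V_\lambda\cong V_{\sigma\lambda}$, and if $\sigma\lambda=\lambda$ then $V_\lambda$ splits into two irreducibles $V_\lambda^\pm$.

Put $\Delta=\{\tau\}$ for pure shapes. For mixed shapes put $\Delta=\{\sigma\tau\}$ in type B and $\Delta=\{\tau,\sigma\tau\}$ in type D. A shape is *symmetric* if some $\delta\in\Delta$ fixes it. We then write $2w$ for the number of boxes moved by $\delta$, taking $\delta=\tau$ if there is a choice.

The *hooks* are $[n-r,1^r]$, $([n-r],[1^r])$ and $([1^r],[n-r])$. Those with $r=1$, and their images under $\Delta$, are *reflection shapes*. An irreducible module is *basic* if it has dimension greater than $1$ and its shape is a reflection shape or a non-hook.

**Fields.** For a mixed shape in type B, put
$$K=\mathbb F_p(\alpha,\beta),\qquad k=\mathbb F_p(\alpha+\alpha^{-1},\beta+\beta^{-1}).$$
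For pure shapes and in type D, use the same definitions with $\beta=1$. The order of $\alpha$ divides $|k|+1$ or $|k|-1$, so $|k|\ge8$.

We have $[K:k]\le2$. If $K\ne k$, let $\epsilon$ generate $\operatorname{Gal}(K/k)$. Put
$$\Gamma=\operatorname{Gal}(K/k)\times\{1,*\},$$
where $*$ acts on matrices by inverse transpose, and hence on scalars by inversion. An element of $\Gamma$ acts on shapes as follows: apply $\tau$ if it inverts $\alpha$, and apply $\sigma$ if it inverts $\beta\neq1$.

Section 4 shows that $\Gamma$ permutes the basic modules, viewed as $\mathcal A'$-modules, according to this action on shapes. For the split modules, $\epsilon*$ fixes each $V_\lambda^\pm$. If also $\tau\lambda=\lambda$, then $*$ fixes both halves when $4\mid n$ and exchanges them otherwise.

Write $\Gamma_V$ for the stabiliser of $V$, and $G_V$ for the image of $\mathcal A'$ in $GL(V)$.

> **Theorem.**
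>
> **(a)** The image of $\mathcal A'$ in $\mathcal H^\times$ projects isomorphically onto $\prod_V G_V$, where $V$ runs over representatives of the orbits of basic modules.
>
> **(b)** If $V$ is basic of dimension $N$, then $G_V$ is conjugate to the following group $C_V$.

| $\Gamma_V$ | $C_V$ |
|---|---|
| $\{1\}$ | $SL_N(K)$ |
| $\{1,\epsilon\}$ | $SL_N(k)$ |
| $\{1,\epsilon*\}$ | $SU_N(k)\le SL_N(K)$ |
| $\{1,*\}$ | $Sp_N(K)$ or $\Omega^+_N(K)$ |
| $\{1,\epsilon,*,\epsilon*\}$ | $Sp_N(k)$ or $\Omega^\pm_N(k)$ |

> In the last two rows the group is symplectic exactly when $N=2$ or both $p$ and $w$ are odd. In the last row the sign is minus exactly when $\epsilon(\alpha)=\alpha^{-1}$, $\epsilon(\beta)=\beta^{-1}$ and $N\equiv2\pmod4$.

### Previous work

Type A is due to Brunat, Magaard and Marin [BMM], building on [BM]. Types B and D are due to Esterle [E1, Theorems 2.2–2.4, 3.2, 3.3]; see also his thesis [E2].

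Esterle distinguishes six cases in type B. For mixed shapes, his cases 1–2 have $K=k$. In his cases 3, 4 and 5–6, the automorphism $\epsilon$ acts as $\sigma\tau$, $\tau$ and $\sigma$ respectively. Listing the orbits gives his products, with three necessary corrections to the arXiv versions.

1. For $p=2$, both [BMM] and [E1] give $Sp_N$ for self-dual modules. When $N>2$ there is an invariant quadratic form (Section 4), and the group is $\Omega_N^\pm$.
2. The orthogonal groups listed in [E1] all have plus type. The shape $([3,1],[2,1,1])$ has $N=630$ and gives minus type in his case 3.
3. In type D, [E1] allows $n=4$ with $\alpha$ of order $10$. This is the only case of his hypotheses that we exclude, and the assertion is false there. Indeed $S_1$ has projective order $5$ on $V_{[2,2]}$, so the projective image is the $(2,3,5)$ triangle group, of order $60$.

### What is new

The proofs in [BMM, E1, E2] use a theorem of Guralnick and Saxl [GS], which depends on the classification of finite simple groups. To apply it they exclude tensor products, imprimitive groups and alternating groups case by case. Esterle also needs the type A theorem, the tables of [BHRC], Kantor's classification of groups generated by long root elements [Ka], a presentation of $\mathcal A'$, and explicit trace computations.

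We use none of these. Our only recognition inputs are Dickson's theorem and the classical theorem on groups generated by transvections. The earlier proof uses versions of both. When no transvection is visible, we use two direct linear-algebra arguments, Lemmas 2 and 3. They show that the vectors occurring in certain unipotent elements of the group form an invariant subspace, which must then be everything.

The scheme of branching followed by Goursat's lemma, and the bilinear form on tableaux, come from [BM, BMM, E1]. Lemmas 2 and 3 are inspired by Jordan's theorem on primitive groups containing a 3-cycle, and by the computation of "levels" of overgroups in work of Borevich and Vavilov.

## 2. Quoted results

**(F1) The seminormal form** ([Ho], [AK], [GP, Chapters 9–10]). Under our hypotheses $\mathcal H$ is semisimple, with the irreducible modules listed above.

The module $V_\lambda$ has a basis $v_t$ indexed by standard tableaux. If $i$ lies in row $a$ and column $b$ of $t$, put $c_i(t)=\beta\alpha^{b-a}$ in the first component and $c_i(t)=-\alpha^{b-a}$ in the second. Then
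$$Tv_t=c_1(t)v_t,\qquad S_iv_t=m_i(t)v_t+(1+m_i(t))v_{s_it},\qquad m_i(t)=\frac{\alpha-1}{1-c_i(t)/c_{i+1}(t)}.$$
Here $s_i$ exchanges $i$ and $i+1$. If $s_it$ is not standard then $v_{s_it}=0$; if it is standard then $1+m_i(t)\ne0$. These exchanges connect all standard tableaux of a given shape.

The elements $J_1=T$ and $J_{i+1}=\alpha^{-1}S_iJ_iS_i$ act on $v_t$ by the scalars $c_i(t)$, and these scalars determine $t$. In type A take $T=1$. In type D the isomorphism $V_\lambda\to V_{\sigma\lambda}$ is $v_t\mapsto v_{\sigma t}$, and the $V_\lambda^\pm$ are its eigenspaces.

Restriction follows the same rules as for the Weyl groups:

- On $\mathcal A_{n-1}$ we have $V_\lambda=\bigoplus_bV_{\lambda-b}$, summed over removable boxes. Irreducible modules restrict without multiplicity, and $V_\lambda^+$ and $V_\lambda^-$ have isomorphic restrictions.
- Restriction to the braid group is given by the Littlewood–Richardson rule. In particular $V_{(\nu,\nu)}$ contains $V_{2\nu}$ exactly once, where $2\nu=[2\nu_1,2\nu_2,\dots]$.

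Up to characters of $\mathcal A$, the hook modules are the exterior powers of the reflection modules [CIK].

**(F2) Dickson's theorem** [Hu, II.8.27]. Let $P\le GL_2(\mathbb F)$ be finite, irreducible and primitive, with an element of projective order greater than $5$. Then its projective image is conjugate to some $PSL_2(q)$ or $PGL_2(q)$, so $P'$ is conjugate to $SL_2(q)$.

**(F3) The transvection theorem** ([W]; for odd $p$ also [ZS]). A *large root group* is a group of order at least $8$ whose nontrivial elements are transvections with a common centre and axis. Let $N\geq 3$. If a finite irreducible subgroup of $GL_N(\mathbb F)$ is generated by transvections and contains a large root group, then it is conjugate to some $SL_N(q)$, $SU_N(q)$ or $Sp_N(q)$.

This can also be read off the full list in [Eb, Theorem 1.4], where the other groups have root groups of order at most $4$.

**(F4) Classical groups** ([KL, Chapter 2 and §5.1], [Ta]). For $q\ge8$, consider $SL_N(q)$ with $N\ge2$, $SU_N(q)$ with $N\ge3$, $Sp_N(q)$ with $N\ge8$, and $\Omega_N^\pm(q)$ with $N\ge16$. These groups are quasisimple, and their simple quotients are pairwise non-isomorphic. Every automorphism of such a quotient is induced by a *twist* followed by conjugation in $GL_N(\mathbb F)$. A twist is a map $g\mapsto\phi(g)$ or $g\mapsto{}^t\phi(g)^{-1}$ with $\phi\in\operatorname{Aut}\mathbb F$.

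Let $X$ be a quadratic space of even dimension at least $6$ over a finite field, with nondegenerate polar form. For singular $x$ and $y\perp x$, the Siegel transformation is
$$\rho(x,y):z\mapsto z+\langle z,x\rangle y-\langle z,y\rangle x-Q(y)\langle z,x\rangle x.$$
It is additive in $y$, and $\rho(cx,y)=\rho(x,cy)$. The group $\Omega(X)=O(X)'$ is transitive on nonzero singular vectors. For any hyperbolic pair $x,x'$, it is generated by the $\rho(x,y)$ and $\rho(x',y)$ with $y\perp x,x'$.

## 3. Recognising classical groups

In this section $P\le GL_N(\mathbb F)$ is finite, irreducible and primitive, $N\geq3$, and $G=P'$.

Let $G_r$ be generated by the $g\in G$ with $\operatorname{rank}(g-1)\le r$. It is normal in $P$. By Clifford's theorem and primitivity, $\mathbb F^N$ is a sum of isomorphic irreducible $G_r$-modules. Hence:

> **(C)** If $G_r$ contains a transvection, or has a subgroup with a composition factor of multiplicity one on $\mathbb F^N$, then $G_r$ is absolutely irreducible.

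**Lemma 1.** *If $G$ contains a large root group, then $G$ is conjugate to some $SL_N(q)$, $SU_N(q)$ or $Sp_N(q)$.*

*Proof.* By (C) and (F3), $G_1$ is such a group. Its normaliser consists of the scalar multiples of the corresponding general linear, unitary or symplectic similitude group. This normaliser contains $P$ and has derived group $G_1$. So $G=G_1$. ∎

In the next two lemmas, $G$ is realised on a space $V=F^N$ over a finite field $F$.

**Lemma 2.** *Suppose that $G$ preserves a quadratic form on $V$ with nondegenerate polar form. Suppose that $G$ contains $\Omega(X)$, acting trivially on $X^\perp$, where $X$ is nondegenerate of even dimension at least $6$. Then $G\supseteq\Omega(V)$.*

*Proof.* For singular $0\ne x\in X$, put $L_x=\{y\in x^\perp:\rho(x,y)\in G\}$. This additive group contains $x^\perp\cap X$. Therefore $L_x=(x^\perp\cap X)\oplus Y$, where $Y=L_x\cap X^\perp$.

We have $gL_x=L_{gx}$ for $g\in\Omega(X)$, so $Y$ does not depend on $x$. Since $L_{cx}=c^{-1}L_x$, the group $Y$ is an $F$-subspace.

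Let $g\in G$ have $\operatorname{rank}(g-1)\le2$. It fixes pointwise a $4$-dimensional subspace of $X$. Every $3$-dimensional subspace contains a nonzero singular vector, so $g$ fixes two independent singular vectors $x,x'\in X$. Hence $g$ stabilises $L_x+L_{x'}=X\oplus Y$.

By (C), applied to $\Omega(X)\le G_2$, we get $X\oplus Y=V$. Thus $L_x=x^\perp$ for every $x$, and (F4) gives the result. ∎

For the main lemma, $V$ carries either no form or a nondegenerate $G$-invariant form. The form may be hermitian, alternating with $p$ odd, or quadratic with nondegenerate polar form. We assume that $F$, or its fixed field in the hermitian case, has at least $8$ elements.

Let $[E:F]\le2$, with $E=F$ in the hermitian case. Put $U=E^m$ and $U^*=\operatorname{Hom}_E(U,E)$. Say that $H=SL_m(E)\le G$ is *standard* if $V$ decomposes under $H$ as follows, with $H$ trivial on $V_0$.

- If there is no form, $V=U\oplus V_0$.
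- If there is a form, $V=(U\oplus U^*)\perp V_0$, where $U$ and $U^*$ are totally singular and $\langle u,e\rangle=\operatorname{Tr}_{E/F}e(u)$. In the hermitian case the inclusion of $U^*$ is semilinear.

**Lemma 3.** *Suppose that $G$ contains a standard $H=SL_m(E)$ with $m\ge9$. If $V$ is quadratic, then $G\supseteq\Omega(V)$. Otherwise $G$ contains a large root group.*

*Proof.* Extend each $0\neq e\in U^*$ to an $F$-linear map $V\to E$ that vanishes on the other summands. Put $R_e=(\ker e)^\perp=Ee$ if there is a form, and $R_e=0$ if not.

Let $M=\operatorname{Hom}_F(E,V)$, with $E$ acting through the source. As an $EG$-module, $M\cong V\otimes_FE$. Let $L_e$ be the set of $v\in M$ such that $ev=0$ and some $g\in G$ satisfies
$$gz\equiv z+v(e(z))\pmod{R_e}\qquad\text{for all }z\in V.$$
Multiplying such elements shows that $L_e$ is an additive group. Also $L_{ce}=c^{-1}L_e$ for $c\in E^\times$. Conjugation gives $gL_e=L_{eg^{-1}}$ whenever $g\in H$, and whenever $g\in G$ satisfies $eg=e$.

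For $v\in M$, let $B_v\subseteq U^*$ be the $E$-span of the $U^*$-components of $v(E)$; it is $0$ if there is no form. Call $e$ *generic for $v$* if $ev=0$ and $e\notin B_v$. We have $\dim_EB_v\le2$, and $ev=0$ imposes at most two $E$-linear conditions on $e$.

*Step 1: if $v\in L_e$ for one generic $e$, then this holds for every generic $e$.*

Let $e,e'$ be generic for $v$ and independent modulo $B_v$. Choose $u\in U$ annihilated by $B_v$, with $e(u)=e'(u)=1$. The transvection
$$h:z\mapsto z+(e'-e)(z)\,u$$
of $U$ fixes the $U$-components of $v(E)$, and its dual fixes $B_v$ pointwise. Thus $h\in H$ satisfies $hv=v$ and $eh=e'$. So $v\in L_e$ if and only if $v\in L_{e'}$. If $e,e'$ are dependent modulo $B_v$, compare both with a third generic element outside $B_v+Ee$.

Let $L$ be the set of $v$ that lie in $L_e$ for generic $e$.

*Step 2: $L=M$.*

An $E$-space of dimension at least $3$ is not covered by three subspaces of dimension at most $2$. We use this twice.

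Let $v,v'\in L$. The $e$ with $ev=ev'=0$ form a space of dimension at least $m-4$. So some $e$ is generic for all of $v$, $v'$ and $v+v'$, which gives $v+v'\in L$. Since $L_{ce}=c^{-1}L_e$, it follows that $L$ is an $E$-subspace.

Let $v\in L$, and let $g\in G$ have $\operatorname{rank}(g-1)\le4$. The $e$ with $ev=0$ and $eg=e$ form a space of dimension at least $m-6\ge3$. So one of them is generic for both $v$ and $gv$. Then $gv\in gL_e=L_e$, and $gv\in L$. Thus $L$ is $G_4$-invariant.

If $0\ne u\in U$ and $e(u)=0$, the transvection $z\mapsto z+e(z)u$ of $U$ shows that the map $c\mapsto cu$ lies in $L$. So $L\ne0$. These transvections generate $H$ and lie in $G_4$. By (C), $G_4$ is absolutely irreducible, and therefore $L=M$.

*Step 3: conclusion.*

If there is no form, $G$ now contains $1+ve$ whenever $ev=0$. The $F$-multiples of one such $v$ of rank one give a large root group.

Suppose there is a form, taken linear in its first variable. Fix $e$ and $u\in U$ with $e(u)=1$, and put $Y=(Eu\oplus Ee)^\perp$. This space is nondegenerate, and $e$ is generic for every $v$ with values in $Y$. So for $x\in Ee$ and $y\in Y$ there is $g_{x,y}\in G$ with
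$$g_{x,y}z\equiv z+\langle z,x\rangle y\pmod{Ee}.$$
Being an isometry, $g_{x,y}$ fixes $Ee$ pointwise and sends $y'\in Y$ to $y'-\overline{\langle y,y'\rangle}\,x$. The bar is trivial unless the form is hermitian.

Any product of three maps of the form $g_{x,y}-1$ vanishes. So the commutator of two such elements $1+a$ and $1+b$ is $1+ab-ba$. Explicitly,
$$[g_{x,y},g_{x',y'}]\,z=z+\overline{\langle y',y\rangle}\,\langle z,x\rangle x'-\overline{\langle y,y'\rangle}\,\langle z,x'\rangle x.$$
In the alternating and hermitian cases, take $x'=x\neq0$ and vary $y,y'$. This gives a large root group.

In the quadratic case the formula gives $\rho(x,x')\in G$ for all $x,x'\in Ee$. These are all the isometries $1+a$ with $aV\subseteq Ee$. Indeed, for such an isometry $\langle z,az'\rangle$ is an alternating form on $V/\ker e$, which has dimension at most $2$. Since $g_{x,y}\rho(x,y)^{-1}$ is such an isometry, we get $\rho(x,y)\in G$ for all $x\in Ee$ and $y\in Y$.

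Exchanging the roles of $U$ and $U^*$ gives the same for $x\in Eu$. Choose a hyperbolic pair $x\in Ee$, $x'\in Eu$. By (F4), $G$ contains $\Omega(Fx\oplus Fx'\oplus Y)$. Now apply Lemma 2. ∎

## 4. Twists and invariant forms

**Lemma 4.** *Consider irreducible $\mathcal H$-modules $V$ of dimension greater than $1$.*

1. *$\mathcal A$ acts primitively on $V$.*
2. *These modules remain irreducible and pairwise non-isomorphic on $\mathcal A'$.*
3. *A twist $V^\gamma$ is isomorphic on $\mathcal A'$ to such a module if and only if $\gamma$ restricts to an element of $\Gamma$. For $\gamma\in\Gamma$, there is an $\mathcal A'$-isomorphism $V_\lambda^\gamma\to V_{\gamma\lambda}$ taking each $v_t$ to a multiple of $v_{\gamma t}$.*

*Proof.* (1) Each generator satisfies $s^2=as+b$ with $ab\neq0$. Suppose $s$ moves a block of a system of imprimitivity, and let $x\ne0$ lie in that block. Then $s^2x=asx+bx$ lies in no block, a contradiction.

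(2) Let $X,Y$ be twists of our modules. The generators act on $\operatorname{Hom}_{\mathcal A'}(X,Y)$ by commuting diagonalisable operators. Hence
$$\operatorname{Hom}_{\mathcal A'}(X,Y)=\bigoplus_\chi\operatorname{Hom}_{\mathcal A}(X\otimes\chi,Y),$$
where $\chi$ runs over the characters of $\mathcal A$.

On $V$ the spectrum of $S_i$ is $\{\alpha,-1\}$. In type B the spectrum of $T$ is $\{\beta,-1\}$ for a mixed shape and a singleton for a pure shape. No nontrivial scalar preserves one of these spectra, because $\alpha^2\ne1$ and, in type B, $\beta^2\neq1$. Since $V$ is semisimple on $\mathcal A'$ by Clifford's theorem, (2) follows.

(3) If $V^\gamma\otimes\chi$ is an $\mathcal H$-module, compare the ratios of the two eigenvalues of each generator. This gives $\gamma(\alpha)=\alpha^{\pm1}$, and $\gamma(\beta)=\beta^{\pm1}$ for mixed shapes. So the field automorphism underlying $\gamma$ fixes $k$.

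Conversely, let $\gamma\in\Gamma$. Put $\chi(S_i)=-\alpha$ if $\gamma$ inverts $\alpha$, and $\chi(T)=-\beta$ if it inverts $\beta\ne1$. Otherwise give $\chi$ the value $1$. In type D we work in the type B algebra with $\beta=1$.

Then $V_\lambda^\gamma\otimes\chi$ satisfies the quadratic relations, and $J_i$ acts on $v_t$ by $\chi(T)\gamma(c_i(t))=c_i(\gamma t)$. By (F1), this identifies both the module and its basis lines. ∎

### The bilinear form

Let $\delta\in\Delta$ fix $\lambda$. Apply the last construction to $*$, followed by $\sigma$ in type D if necessary. It gives a nondegenerate bilinear form on $V_\lambda$ that pairs $v_t$ only with $v_{\delta t}$. The generators are similitudes, and $S_i$ has multiplier $-\alpha$. By the quadratic relation, this last property means
$$\langle S_ix,y\rangle+\langle x,S_iy\rangle=(\alpha-1)\langle x,y\rangle.$$

Put $\omega(t)=\langle v_t,v_{\delta t}\rangle$. For $s_it$ standard, take $x=v_t$ and $y=v_{\delta s_it}$. Since $m_i(\delta s_it)=m_i(t)$, we obtain $\omega(s_it)=-\omega(t)$. So permuting the entries of $t$ multiplies $\omega(t)$ by the sign of the permutation.

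In particular $\omega(\delta t)=(-1)^w\omega(t)$. For odd $p$, the form is therefore symmetric if $w$ is even and alternating if $w$ is odd.

Now let $p=2$ and $N>2$. Normalise $\omega=1$, and put
$$Q\Big(\sum x_tv_t\Big)=\sum_{\{t,\delta t\}}x_tx_{\delta t}.$$
For a generator $s$ with multiplier $c$, the quadratic form $Q(sx)-cQ(x)$ has zero polar form. It vanishes on every $v_t$ unless $s_it=\delta t$ for some $i$ and $t$. That would force $w=1$, so $\lambda$ would be $[2,1]$, $[2,2]$ or $([1],[1])$, each of dimension $2$. Hence the generators are similitudes of $Q$, and $\mathcal A'$ preserves $Q$.

### Split modules

Let $\lambda=(\nu,\nu)$ in type D. The twist $\epsilon*$ fixes the braid group module $V_{2\nu}$, which occurs in exactly one of $V_\lambda^\pm$. So it fixes both halves.

If $\tau\lambda=\lambda$, the map $v_t\mapsto v_{\sigma t}$ multiplies the above form by $(-1)^{n/2}$. So the halves are orthogonal and each self-dual when $4\mid n$. Otherwise they are totally isotropic and dual to each other.

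### The field and the sign

By Lemma 4, the trace field $F$ of $G_V$ is $k$ if $\epsilon\in\Gamma_V$, and $K$ otherwise. An absolutely irreducible representation over a finite field can be realised over its trace field. An invariant form, being unique up to a scalar, can then be taken over $F$ too.

Thus $G_V$ preserves a hermitian form in the third row of the table, and the form found above in the last two rows.

It remains to find the sign in the orthogonal case. Over $K$, the space is an orthogonal sum of the hyperbolic planes $Kv_t+Kv_{\delta t}$. For split modules, use the vectors $v_t\pm v_{\sigma t}$ in place of $v_t$. If $F=K$, the sign is therefore plus.

If $F\neq K$, the semilinear involution fixing the $F$-structure commutes with $G_V$. By Lemma 4 it permutes the basis lines. There are two possibilities.

- Suppose $\epsilon(\alpha)=\alpha^{-1}$ and $\epsilon(\beta)=\beta^{-1}$. The involution exchanges the two singular lines in each plane. So each plane descends to an anisotropic plane, and the sign is $(-1)^{N/2}$.
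- Otherwise we have a mixed shape in type B, and $\Gamma$ acts freely on its tableaux. Choose one pair $\{t,\epsilon t\}$ in each orbit. These pairs span a totally singular subspace of dimension $N/2$ defined over $F$, so the sign is plus.

The natural groups $SL$, $SU$ and $Sp$ are distinguished by their trace fields and invariant forms. Consequently:

> **(D)** If $G_V$ is conjugate to some $SL_N(q)$, $SU_N(q)$ or $Sp_N(q)$, or equals $\Omega$ of the above quadratic form over $F$, then part (b) holds for $V$.

## 5. Removing a box

A pure shape is a non-hook exactly when it contains $[2,2]$. A mixed shape is a non-hook exactly when it contains $([2,1],[1])$ or $([2],[2])$, up to $\sigma$ and $\tau$.

Call a removable box of a non-hook *good* if its removal leaves a non-hook of the same kind, pure or mixed. Good boxes exist whenever $n\ge5$.

Let $\theta\in\{\tau,\sigma,\sigma\tau\}$, and suppose that both $\mu=\lambda-b$ and $\theta\mu$ lie in $\lambda$. Counting boxes gives:

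> **(E)** If $\theta\mu\ne\mu$, then $\lambda=\mu\cup\theta\mu$, so $\theta\lambda=\lambda$. If $\theta\lambda\ne\lambda$, then $\mu=\lambda\cap\theta\lambda$.

**Lemma 5.** *Let $\lambda$ be a non-hook of size $n\ge6$.*

1. *If $\lambda$ is not symmetric, then $\lambda-b$ is not symmetric for some good box $b$.*
2. *Suppose $\lambda$ is symmetric and is not $[3,2,1]$ or, up to $\sigma$, $([3,1,1],[1])$. Then for some good box $b$, the irreducible modules of shape $\lambda-b$ have dimension at least $20$.*

*Proof.* (1) By (E), each $\delta\in\Delta$ fixes at most one shape $\lambda-b$.

Suppose that $\lambda$ is mixed and $\sigma\tau$ fixes $\lambda-b$ for a good box $b$. Up to $\sigma$, we then have $\lambda=(\nu+b,\tau\nu)$ with $\nu\supseteq[2,1]$. Every removable box is good. There are at least three, because $\nu$ and $\nu+b$ cannot both be rectangles. So one of them works.

Otherwise only $\tau$ can exclude a good box, so we are done if there are two good boxes. Up to $\sigma$ and $\tau$, the shapes with only one are
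$$R,\qquad [a,2],\qquad (R,[1]),\qquad([a,1],[1]),\qquad([a],[2]).$$
Here $a\ge4$, and $R$ is a rectangle with at least two rows and two columns. For these shapes, $\tau$ fixes $\lambda-b$ only when $R$ is a square, and then it fixes $\lambda$.

(2) A pure $\lambda$ properly contains $[3,2,1]$, and symmetry forces $n\ge8$. Choose $\lambda-b$ still properly containing $[3,2,1]$. It contains $[4,2,1]$ or $[3,3,1]$ up to $\tau$, and these have dimensions $35$ and $21$.

Up to $\sigma$, a mixed $\lambda$ either properly contains $([3,1,1],[1])$ or contains $([2,1],[2,1])$. Choose $\lambda-b$ containing $([3,1,1],[1])$ or $([2,1],[2])$ respectively. These have dimensions $36$ and $20$. In each case the branching rule gives the bound. ∎

The two exceptions in (2) have dimensions $16$ and $36$, and both have $w=2$. The symmetric non-hooks with $n\le5$ are $[2,2]$ and, in type D up to $\sigma$, $([2,1],[1])$ and $([2,2],[1])$. They are symplectic of dimensions $2$, $8$ and $10$. So (F4) covers every group $C_V$.

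## 6. Proof of the theorem

### Part (b) implies part (a), for a given $n$

By (F1) and Lemma 4, the action of $\mathcal A'$ on the orbit representatives determines its action on every irreducible module. So the projection in (a) is injective.

The factors are quasisimple. By Goursat's lemma, the projection is onto unless two representatives $V,W$ give maps onto their simple quotients with the same kernel.

In that case (F4) gives a twist $\gamma$ such that, after conjugation, the projective representations of $\mathcal A$ on $V^\gamma$ and $W$ agree on $\mathcal A'$. Call them $\pi_1,\pi_2$. For $a\in\mathcal A$, the element $\pi_1(a)^{-1}\pi_2(a)$ centralises the image of $G_W$ in $PGL(W)$. This centraliser is trivial, since $G_W$ is perfect and irreducible. Hence $\pi_1=\pi_2$.

So $V^\gamma$ and $W$ differ by a character of $\mathcal A$, and are isomorphic on $\mathcal A'$. By Lemma 4 they lie in the same orbit, a contradiction.

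### Part (b)

We use induction on $n$, first in type A and then in types B and D. In the latter types only mixed shapes remain. Type D starts at $n=3$, where the Artin group is the braid group on four strands.

Let $V$ be basic of shape $\lambda$, and put $G=G_V$. If $N=2$, apply (F2) and (D), since $S_1$ has projective order $\operatorname{ord}(-\alpha)>5$. So assume $N\ge3$. By Lemma 4, Section 3 applies with $P$ the image of $\mathcal A$.

For $n\ge4$, the group $\mathcal A_n'$ is the normal closure of $\mathcal A_{n-1}'$ in $\mathcal A_n$. Indeed, modulo that closure $S_{n-2}=S_{n-3}$ commutes with $S_{n-1}$, so all the generators commute. By induction, $G$ is thus generated by perfect subgroups, and is perfect. In the orthogonal case this gives $G\le\Omega(V)$.

By (D), **it now suffices to apply any one of Lemmas 1, 2 and 3.**

Let $W$ be a basic module of $\mathcal A_{n-1}$. By induction, $G$ contains the image $H_W$ of the direct factor $C_W$. This subgroup acts nontrivially only on the constituents of $V$ in the orbit of $W$ and, if $W$ is a reflection module, on the associated hook constituents.

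Call a constituent $W$ *isolated* if it is the only one on which $H_W$ acts nontrivially. **If $W$ is isolated and $C_W$ is not orthogonal, then $G$ contains a large root group, and Lemma 1 applies.** In types B and D the same argument works with the braid group on $n$ strands in place of $\mathcal A_{n-1}$, provided $W$ occurs once.

**Case 1: $\lambda$ is a reflection shape.** The restriction is the sum of a reflection module and a one-dimensional module. The former is isolated and not orthogonal.

From now on $\lambda$ is a non-hook.

**Case 2: $n=4$.** For $([2,1],[1])$ and its swap, the pure constituent $V_{[2,1]}$ is isolated. In type D, the halves of $V_{([2],[2])}$ restrict irreducibly to a reflection module. In type B, $V_{([2],[2])}$ restricts to the braid group as $V_{[4]}\oplus V_{[3,1]}\oplus V_{[2,2]}$, and the last summand is isolated. None of these isolated modules is orthogonal. The shape $([1^2],[1^2])$ follows by duality.

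**Case 3: $n=5$.** Remove a good box, and take a constituent $W$ of the resulting shape $\mu$. It is not orthogonal, by the end of Section 5. Two distinct images of $\mu$ under $\langle\sigma,\tau\rangle$ have a union of six boxes, so $\lambda$ contains only one such image. If $\mu$ splits, it is not symmetric, so its halves lie in different orbits. Thus $W$ is isolated.

From now on $n\ge6$.

**Case 4: $\lambda$ is symmetric but $V$ is not self-dual.** Then $V$ is a half of $V_{(\nu,\nu)}$, where $\tau\nu=\nu$, and the other half is $V^*$. We may assume that $V$ contains the unique copy of $V_{2\nu}$ on restriction to the braid group.

Then $V$ does not contain $V_{2\nu}^*$, since $V^*$ would otherwise contain a second copy of $V_{2\nu}$. So the non-hook module $V_{2\nu}$ is isolated and not self-dual, and Lemma 1 applies.

**Case 5: $\lambda$ is not symmetric.** Take a constituent $W$ of shape $\mu$ given by Lemma 5(1). It is not self-dual, so we are done if it is isolated.

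By (E), $W^*$ is not a constituent. For pure shapes and in type D, the orbit of $W$ is $\{W,W^*\}$, so $W$ is isolated. We are left with a mixed shape in type B and a second constituent $W^\gamma$.

By (E), $\lambda=\mu\cup\gamma\mu$. Hence $\Gamma_W<\Gamma_V<\Gamma$, with both inclusions strict. So $\Gamma_W=1$ and $C_W=SL_m(K)$. Here $m\ge10$, since the mixed non-hooks of size $5$ have dimensions $10$, $15$ and $20$. We finish this case in the last step.

**Case 6: $V$ is self-dual.** For the two exceptions of Lemma 5(2), $V$ is orthogonal over $k$. Its only hook constituent is $V_{[3,1,1]}$, which is $\Lambda^2V_{[4,1]}$ on $\mathcal A_5'$. The factor $SL_4(k)$ or $SU_4(k)$ belonging to $V_{[4,1]}$ acts on it as $\Omega_6^\pm(k)$, and acts trivially on the other constituents. Lemma 2 applies.

Otherwise take a constituent $W$ with $\dim W\ge20$, as in Lemma 5(2).

Suppose $W$ is self-dual. Symmetric mixed shapes in type B have even size, so we are in type A or D. There $\epsilon*$ acts trivially, so $\Gamma_W=\Gamma_V=\Gamma$. Thus $W$ is isolated, and both modules have trace field $k$. If $W$ is symplectic, Lemma 1 applies. If $W$ is orthogonal, then $H_W=\Omega(X)$ for the nondegenerate subspace $X=[V,H_W]$, and Lemma 2 applies.

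If $W$ is not self-dual, then $W^*$ is a second constituent, and $C_W$ is linear or unitary. We finish this case next.

**Last step: the remainder of Cases 5 and 6.** In both cases $\Gamma_W\le\Gamma_V$, and the constituents in the orbit of $W$ are exactly the $W^\gamma$ with $\gamma\in\Gamma_V$. For mixed shapes in type B this follows from (E). In the other cases $\Gamma_V=\Gamma$.

Let $F\subseteq E$ be the trace fields of $V$ and $W$. If $C_W$ is linear, put $H=H_W=SL_m(E)$. If it is unitary, let $H$ be the subgroup $SL_m(E)$ stabilising two opposite maximal totally isotropic subspaces of $W$, so that $m=\lfloor\frac12\dim W\rfloor$. In either case $m\geq10$.

Let $U$ be the natural module of $H$. Over $\mathbb F$, the $H$-module $V$ is the sum of a trivial module and the twists $U^\gamma$ with $\gamma\in\Gamma_V$, each isomorphism class occurring once.

Now realise $V$ over $F$. The Galois twists together give $U$, regarded as an $F$-space. The remaining twists occur exactly when $V$ has an invariant form. They give a second irreducible $FH$-module, which is the dual of $U$ (the conjugate dual in the hermitian case) and is not isomorphic to $U$.

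The form therefore pairs these two summands with each other, vanishes on each, and makes both orthogonal to the fixed space. For $p=2$ the quadratic form also vanishes on each summand, because its zeros there form a nonzero submodule.

So $H$ is standard, and Lemma 3 applies, followed by Lemma 1 in the non-orthogonal cases. This completes the proof. ∎

## References

- [AK] S. Ariki, K. Koike, *A Hecke algebra of $(\mathbb Z/r\mathbb Z)\wr\mathfrak S_n$ and construction of its irreducible representations*, Adv. Math. 106 (1994).
- [BHRC] J. Bray, D. Holt, C. Roney-Dougal, *The Maximal Subgroups of the Low-Dimensional Finite Classical Groups*, Cambridge, 2013.
- [BM] O. Brunat, I. Marin, *Image of the braid groups inside the finite Temperley–Lieb algebras*, Math. Z. 277 (2014), 651–664.
- [BMM] O. Brunat, K. Magaard, I. Marin, *Image of the braid groups inside the finite Iwahori–Hecke algebras*, J. reine angew. Math. (2017); arXiv:1401.0913.
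- [CIK] C. Curtis, N. Iwahori, R. Kilmoyer, *Hecke algebras and characters of parabolic type of finite groups with $(B,N)$-pairs*, Publ. Math. IHÉS 40 (1971).
- [E1] A. Esterle, *Image of the Artin groups of classical types inside the finite Iwahori–Hecke algebras*, J. Algebra 514 (2018), 145–198; arXiv:1707.02479.
- [E2] A. Esterle, *Artin groups and Iwahori–Hecke algebras over finite fields*, thesis; arXiv:1808.03687.
- [Eb] S. Eberhard, *Diameter of classical groups generated by transvections*, arXiv:2308.07086.
- [GP] M. Geck, G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford, 2000.
- [GS] R. Guralnick, J. Saxl, *Generation of finite almost simple groups by conjugates*, J. Algebra 268 (2003).
- [Ho] P. Hoefsmit, *Representations of Hecke algebras of finite groups with BN-pairs of classical type*, thesis, University of British Columbia, 1974.
- [Hu] B. Huppert, *Endliche Gruppen I*, Springer, 1967.
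- [Ka] W. Kantor, *Subgroups of classical groups generated by long root elements*, Trans. Amer. Math. Soc. 248 (1979).
- [KL] P. Kleidman, M. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge, 1990.
- [Ta] D. Taylor, *The Geometry of the Classical Groups*, Heldermann, 1992.
- [W] A. Wagner, *Groups generated by elations*, Abh. Math. Sem. Univ. Hamburg 41 (1974).
- [ZS] A. Zalesskii, V. Serezhkin, *Linear groups generated by transvections*, Math. USSR Izv. 10 (1976).
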